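\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}

\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Det}{\mathrm{Det}}
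\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{\textsc{Gauss sums and composition factors of torsion Galois modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a finite cyclic group. Caputo and Vinatier proved that three
finite $\Z[\Delta]$-modules arising from tame ramification have trivial class in
$\Cl(\Z[\Delta])$, with representatives built from a cyclotomic unit, a Gauss sum
and a Jacobi sum. We give a short proof of their theorem, by counting composition
factors in quotients of $\Z[\Delta]$ by principal ideals. It needs no
Hasse--Davenport relation, no maximal order and no computation with id\`eles, and
the form of Stickelberger's theorem that it uses is proved in full. We also derive
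their consequences for a tame Galois extension of number fields: in particular, in
the locally abelian case, the square root of the inverse different has the same
class as the ring of integers.
\end{abstract}

\section{Introduction}

Let $N/E$ be a tame Galois extension of number fields with group $G$. We write
$\OO_N$ for the ring of integers of $N$, $\C_{N/E}$ for the inverse different, and
$\A_{N/E}$ for its square root, which exists when all ramification indices are
odd. By theorems of Noether and Ullom, these ideals have classes in the locally
free class group $\Cl(\Z[G])$. Taylor \cite{Taylor} determined $(\OO_N)$ from
Artin root numbers, and Erez \cite{Erez2} showed that $(\A_{N/E})=1$ in odd degree.

Chase \cite{Chase} compared such classes algebraically, by means of finite
modules. Three of these will concern us:
$$\T_{N/E}=\C_{N/E}/\OO_N\ ,\qquad \SSS_{N/E}=\A_{N/E}/\OO_N\enspace,$$
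and the cokernel $\RR_{N/E}$ of the injection
\begin{equation}\label{chasemap}
\OO_N\otimes_{\OO_E}\OO_N\longrightarrow\Map(G,\OO_N)\ ,\qquad
x\otimes y\longmapsto\big(\gamma\mapsto x\gamma(y)\big)\enspace.
\end{equation}
Here $G$ acts on the second factor of the tensor product, and on maps by right
translation. Caputo and Vinatier \cite{CV} (see also \cite{CV16}) reduced the
study of these modules to a theorem on cyclic groups. The purpose of this paper is
to give a simpler proof of that theorem. All numbering and comparisons refer to
the text \cite{CV}.
\medskip

Let $\Delta=\langle\delta\rangle$ be cyclic of order $e$, let
$\chi:\Delta\to\mu_e\subset\overline\Q$ be an injective character, and put
$\oo=\Z[\mu_e]$. Let $\pp$ be a prime of $\oo$ above a rational prime $p\nmid e$.
Its residue field $\kappa$ has $q=p^f$ elements, with $q\equiv1\pmod e$. For an
$\oo$-module $M$, we write $M(\chi^i)$ for $M$ with $\Delta$ acting through
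$\chi^i$. With $\Tr_\Delta=\sum_{\tau\in\Delta}\tau$, set
$$T_\Z=\Z[\Delta]/(p,\Tr_\Delta)\ ,\quad
R=\bigoplus_{i=1}^{e-1}\kappa(\chi^i)^{\oplus i}\ ,\quad
S=\bigoplus_{i=(e+1)/2}^{e-1}\kappa(\chi^i)\enspace.$$
Statements about $S$, and about the element $u_s$ below, assume that $e$ is odd.

Let $\psi:\kappa^\times\to\mu_e$ be the inverse of the $e$th power residue symbol,
so that $\psi(x)$ reduces to $x^{-(q-1)/e}$ modulo $\pp$. Define $[x]\in\Delta$ by
$\chi([x])=\psi(x)$, and let $\Tr:\kappa\to\F_p$ be the trace. For $0\le i<e$ and
$j\in\F_p$, let $N_{i,j}$ count the tuples $(x_1,\dots,x_e)\in(\kappa^\times)^e$
with $[x_1\cdots x_e]=\delta^i$ and $\Tr(x_1+\dots+x_e)=j$. Set
$$u_t=\sum_{i=0}^{p-1}\delta^i\ ,\quad
u_r=\sum_{i=0}^{e-1}(N_{i,0}-N_{i,1})\,\delta^i\ ,\quad
u_s=\sum_{x\in\kappa\setminus\{0,1\}}[x(1-x)]\enspace.$$
These are the elements of \cite[\S4]{CV}, where the counts $N_{i,j}$ are written
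as sums of multinomial coefficients. The following is \cite[Theorem 1]{CV}.

\begin{ithm}\label{main}
One has $(T_\Z)=(R)=(S)=1$ in $\Cl(\Z[\Delta])$. The elements $u_t,u_r,u_s$ are
units of $\Z_\ell[\Delta]$ for every prime $\ell\mid e$. In Fr\"ohlich's
Hom-description, the three classes are represented by the morphisms whose
components are respectively
$$\Det(p^{-1}u_t)\ ,\quad\Det(u_r^{-1})\ ,\quad\Det(u_s^{-1})$$
at the primes of $\Q(\mu_e)$ dividing $e$, and $1$ at all other places.
\end{ithm}

The proof in \cite[\S\S3--4]{CV} constructs idelic representatives over
$\oo[\Delta]$, takes their norms, and computes the contents of the resulting
id\`eles in every subfield $\Q(\mu_{e'})$, $e'\mid e$. Stickelberger's theorem
supplies a generator in each subfield, which settles the question over the maximal
order. After a choice of signs, the Hasse--Davenport relation is used to assemble
these generators into elements of $\Z[\Delta]$.

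Our strategy is to start in $\Z[\Delta]$, so that nothing has to be assembled. The
class of a module of $p$-power order depends only on its composition factors, and
a finite quotient $\Z[\Delta]/(u)$ visibly has trivial class. We show that $R$ and
$S$ have the same composition factors as
$$\Z[\Delta]/(u_r)\quad\textrm{and}\quad
\Z[\Delta]\big/\big(u_s-\tfrac{q-1}{e}\Tr_\Delta\big)\enspace.$$
This requires only the valuations, at the single prime $\pp$, of Gauss sums over
the single field $\kappa$. One formula gives them for characters of every order,
so no subfield appears.

The ingredients are classical. The equality $(T_\Z)=1$ and its proof by a
cyclotomic unit are due to Swan \cite[Corollary 6.1]{Swan2}. The use of Gauss and
Jacobi sums for $R$ and $S$ comes from \cite{CV}, and Erez \cite{Erez} had earlier
related $\A_{N/\Q}$ to a Jacobi sum in prime degree. Treating all characters
through one group ring element is the idea behind McCulloh's resolvends
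\cite{McCulloh}. Computing a cokernel by splitting it into eigenspaces over an
unramified $p$-adic ring is also a known method; see \cite{CSX} for an instance
involving Jacobi sums. The valuation formula is Stickelberger's \cite{Stick}. We
include a proof, for which we claim no originality: as in
\cite[\S6.2]{Washington}, an inequality becomes an equality on pairing a character
with its inverse. Our contribution is the direct passage from these facts to
Theorem \ref{main}.
\medskip

We also prove the global consequence \cite[Theorem 2]{CV}. Recall that $N/E$ is
called locally abelian if all its decomposition groups are abelian.

\begin{ithm}\label{maincor}
For a tame Galois extension $N/E$ of number fields with group $G$, one has
$(\T_{N/E})=(\RR_{N/E})=1$ in $\Cl(\Z[G])$, and
$$(\C_{N/E})=(\OO_N)\ ,\qquad
(\OO_N\otimes_{\OO_E}\OO_N)=(\OO_N)^{[N:E]}=1\enspace.$$
If $N/E$ is locally abelian and $\A_{N/E}$ exists, then also $(\SSS_{N/E})=1$ and
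$(\A_{N/E})=(\OO_N)$.
\end{ithm}

The assertion on $\T_{N/E}$ is Chase's \cite[Corollary 1.12]{Chase}. Agboola,
Burns, Caputo and Kuang \cite{ABCK} have since computed $(\A_{N/E})(\OO_N)^{-1}$
for all tame extensions, using relative $K$-theory and Galois--Jacobi sums. Their
examples show that the last assertion can fail if $N/E$ is not locally abelian.

Section \ref{sec:reduction} deduces Theorem \ref{maincor} from Theorem
\ref{main}. The proof of Theorem \ref{main} consists of Sections
\ref{sec:factors} and \ref{sec:explicit}, which use nothing from Section
\ref{sec:reduction} except the conventions of \S\ref{classes}. We do not revisit
the applications in \cite{CV} to realizable classes and to root numbers.

\section{Reduction to cyclic groups}\label{sec:reduction}

\subsection{Classes of finite modules}\label{classes}

Let $H$ be a finite group. Finitely generated projective $\Z[H]$-modules are
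locally free \cite{Swan1}, and $\Cl(\Z[H])$ is their Grothendieck group modulo
free modules, written multiplicatively. If a finite module $M$ has a resolution
$0\to P_1\to P_0\to M\to0$ by such modules, its class is $(M)=(P_1)(P_0)^{-1}$.
This is well defined by Schanuel's lemma. We use four standard properties.
\begin{itemize}
\item[(C1)] If $0\to M'\to M\to M''\to0$ is exact and $M',M''$ have classes, then
so does $M$, and $(M)=(M')(M'')$. This is the horseshoe lemma.
\item[(C2)] If $M=\Z[H]/\Z[H]u$ is finite, then $(M)=1$, because $\Z[H]u$ is then
free. In particular $(\F_p[H])=1$.
\item[(C3)] A module induced from a module of trivial class has trivial class,
because induction is exact and preserves projective modules and free modules.
\item[(C4)] If $p\nmid\#H$, every module of $p$-power order has a class, which
depends only on its composition factors (always counted with multiplicity). Indeed
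a simple $\F_p[H]$-module is a direct summand of $\F_p[H]$, so it has projective
dimension at most one over $\Z[H]$, and (C1) applies.
\end{itemize}
For example, $\Tr_\Delta$ spans a copy of the trivial module $\F_p$ in
$\F_p[\Delta]$, with quotient $T_\Z$. Hence
\begin{equation}\label{TFp}
(T_\Z)=(\F_p)^{-1}\quad\textrm{in }\Cl(\Z[\Delta])\enspace.
\end{equation}

\subsection{The primary parts of the torsion modules}

The two propositions below are versions of reductions due to Chase
\cite[Theorems 1.7 and 2.8, Corollaries 3.8 and 3.11]{Chase} and to Caputo and
Vinatier \cite[\S2]{CV}. We prove them directly.

\subsubsection{}
Fix a prime $\PP$ of $N$ above a prime $P$ of $E$, with residue fields
$k'\supseteq k$ of characteristic $p$. Let $D$ be its decomposition group and
$\Delta$ its inertia group, of order $e$. Let $B$ be the completion of $\OO_N$ at
$\PP$, and $A=B^\Delta$. We recall the structure of tame local extensions (see
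\cite[II \S5, III \S2]{Lang}). The ring $A$ has residue field $k'$ and contains
the $e$th roots of unity, and any uniformizer of $B$ generates $B$ as an
$A$-algebra. There is a uniformizer $\pi$ with $\pi^e\in A$, and the different has
valuation $e-1$ at $\PP$.

Embed $\oo=\Z[\mu_e]$ in $A$. Then $\chi(\tau)=\tau(\pi)/\pi$ is an injective
character $\Delta\to\mu_e$, and $\pp=\oo\cap\pi B$ has residue field
$\kappa\subseteq k'$. These data define modules $T_\Z$, $R$ and $S$ as in the
Introduction.

\begin{proposition}\label{redR}
The $\PP$-primary part of the finite $\OO_N[G]$-module $\RR_{N/E}$ is isomorphic to
$$\Ind_\Delta^G\ \bigoplus_{i=0}^{e-1}(B/\pi^iB)(\chi^i)\enspace.$$
\end{proposition}

\begin{proof}
Let $X$ be the set of maps $w:G\to B$ with $w(\tau\gamma)=\tau(w(\gamma))$ for all
$\tau\in\Delta$, $\gamma\in G$. Formula \eqref{chasemap} defines a ring
homomorphism $A\otimes_{\OO_E}\OO_N\to X$, and we claim that it is onto.

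Evaluation at representatives $\gamma$ of the cosets $\Delta\gamma$ identifies $X$
with a product of copies of $B$. Each component $a\otimes y\mapsto a\gamma(y)$ is
onto, since $\OO_N$ contains a uniformizer of $B$. Its kernel therefore lies in a
unique maximal ideal. Suppose that $\gamma$ and $\gamma'$ give the same maximal
ideal. For $y\in\OO_N$, choose $a\in A$ with $a\equiv\gamma(y)\pmod\pi$. Then
$a\otimes1-1\otimes y$ lies in that ideal, so $\gamma'(y)\equiv\gamma(y)\pmod\pi$.
Thus $\gamma'\in\Delta\gamma$. The kernels are therefore pairwise coprime, and the
claim follows from the Chinese remainder theorem.

It follows that the primary part $B\otimes_{\OO_N}\RR_{N/E}$ is $\Map(G,B)/BX$.
Splitting maps according to the cosets $\Delta\gamma$ shows that it is induced
from the quotient of $\Map(\Delta,B)$ by the $B$-span of the maps
$\tau\mapsto\tau(b)$, $b\in B$. Since $B=\bigoplus_{i=0}^{e-1}A\pi^i$, this span
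is generated by the maps $\pi^i\chi^i$, $0\le i<e$. Since $e\in B^\times$, the
$\chi^i$ form a basis of $\Map(\Delta,B)$, and $\Delta$ acts on $B\chi^i$ through
$\chi^i$.
\end{proof}

\subsubsection{}
Let $\rr$ be the product of the primes of $N$ above $P$, so that $\rr^e=P\OO_N$.

\begin{proposition}\label{redI}
Let $i\in\Z$, and suppose that $e\mid i$ or that $D$ is abelian. Then the
reduction of $\chi^i$ takes its values in $k$, and
$\rr^i/\rr^{i+1}\cong\Ind_\Delta^G\,k(\chi^i)$.
\end{proposition}

\begin{proof}
The group $G$ permutes the primary parts of $\rr^i/\rr^{i+1}$ transitively, so
this module is $\Ind_D^GV$ with $V=\pi^iB/\pi^{i+1}B$. The group $D$ acts
semilinearly on the $k'$-line $V$, and $\Delta$ acts through $\chi^i$. Let
$\varphi\in D$ lift a generator of $\Gal(k'/k)$. Under either hypothesis,
$\varphi$ commutes with the action of $\Delta$ on $V$. Hence it fixes the scalars
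$\chi^i(\tau)\bmod\pi$, which thus lie in $k$.

Put $d=[D:\Delta]=\dim_kV$. By Dedekind's independence of field automorphisms, the
endomorphisms $1,\varphi,\dots,\varphi^{d-1}$ of $V$ are linearly independent. So
the minimal polynomial of $\varphi$ over $k$ has degree $d$, and $\varphi$ has a
cyclic vector $z$. Then
$V=\bigoplus_{j=0}^{d-1}\varphi^j(kz)\cong\Ind_\Delta^Dk(\chi^i)$.
\end{proof}

\subsection{The global classes}

We use two classical results on tame extensions. Noether's theorem says that
$\OO_N$ is locally free of rank one over $\OO_E[G]$ (see
\cite[I \S3]{Frohlich}). Hence $\OO_N/P\OO_N\cong k[G]$, which has trivial class
by (C2). Ullom's theorem \cite[Proposition 1.3]{Ullom} says that every $G$-stable
fractional ideal of $N$ is $\Z[G]$-projective. Hence quotients of such ideals have
classes.

\begin{proof}[Proof of Theorem \ref{maincor} from Theorem \ref{main}]
We treat each primary part separately. The $P$-primary part of $\T_{N/E}$ is
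$\rr^{1-e}/\OO_N$, the kernel of the surjection
$$\OO_N/P\OO_N\cong\rr^{-e}/\OO_N\longrightarrow
\rr^{-e}/\rr^{1-e}\cong\Ind_\Delta^Gk\enspace.$$
The source has trivial class. So does the target, by Theorem \ref{main},
\eqref{TFp} and (C3). Thus $(\T_{N/E})=1$, that is, $(\C_{N/E})=(\OO_N)$.

The $P$-primary part of $\SSS_{N/E}$ is $\rr^{(1-e)/2}/\OO_N$. It is filtered with
quotients $\rr^i/\rr^{i+1}$, $(1-e)/2\le i\le-1$. If $D$ is abelian, Proposition
\ref{redI} shows that $\kappa\subseteq k$ and that the direct sum of these
quotients is $\Ind_\Delta^GS^{\oplus[k:\kappa]}$. So in the locally abelian case
$(\SSS_{N/E})=1$, that is, $(\A_{N/E})=(\OO_N)$.

The $\Delta$-module in Proposition \ref{redR} has the same composition factors as
$R^{\oplus[k':\kappa]}$, so $(\RR_{N/E})=1$. Now $\Map(G,\OO_N)$ is $\Z[G]$-free,
and $\OO_N\otimes_{\OO_E}\OO_N$ is projective, being a direct summand of a power
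of $\OO_N$. Hence $(\OO_N\otimes_{\OO_E}\OO_N)=1$.

Finally, choose a free $\OO_E$-submodule $L\subseteq\OO_N$ of rank $[N:E]$. The
quotient of $\OO_N\otimes_{\OO_E}\OO_N$ by
$L\otimes_{\OO_E}\OO_N\cong\OO_N^{\oplus[N:E]}$ is
$(\OO_N/L)\otimes_{\OO_E}\OO_N$. A composition series of $\OO_N/L$ filters it by
modules of the form $\OO_N/P\OO_N$, so its class is trivial. Therefore
$(\OO_N\otimes_{\OO_E}\OO_N)=(\OO_N)^{[N:E]}$.
\end{proof}

\section{Composition factors}\label{sec:factors}

We turn to Theorem \ref{main}, with the notation of the Introduction. There is
nothing to prove if $e=1$, so we assume $e>1$. Put $\Lambda=\Z[\Delta]$. Let $W$
be the completion of $\oo$ at $\pp$; it is unramified over $\Z_p$, with
$W/pW=\kappa$. Let $v$ be its valuation, with $v(p)=1$. The index $h$ runs over
the integers modulo $e$, and each $\chi^h$ is extended linearly to group rings.

\subsection{A criterion for triviality}

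Multiplication by $u\in\Lambda$ has eigenvalues $\chi^h(u)$ on $\Lambda$. If none
of them vanishes, then
\begin{equation}\label{order}
\#(\Lambda/u\Lambda)=\Big|\prod_h\chi^h(u)\Big|\enspace.
\end{equation}
Since $e\in W^\times$, the characters $\chi^h$ give an isomorphism
$W[\Delta]\cong W^e$. For a $\Lambda$-module $M$ of $p$-power order, let
$\lambda_h(M)$ be the $W$-length of the $\chi^h$-component of $W\otimes_\Z M$. It
is additive in exact sequences.

\begin{proposition}\label{criterion}
Suppose that $M$ and $\Lambda/u\Lambda$ have $p$-power order, and that
$\lambda_h(M)=v(\chi^h(u))$ for all $h$. Then $M$ and $\Lambda/u\Lambda$ have the
same composition factors. In particular $(M)=1$.
\end{proposition}

\begin{proof}
For an ideal $I$ of $\Lambda$, the $\chi^h$-component of $W\otimes_\Z\Lambda/I$ is
$W/\chi^h(I)W$. Hence $\lambda_h(\Lambda/u\Lambda)=v(\chi^h(u))=\lambda_h(M)$.

Now let $\mm$ be a maximal ideal containing $p$, and let $\mm_h$ be the kernel of
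$\chi^h\bmod p:\Lambda\to\kappa$. By the same formula, $\lambda_h(\Lambda/\mm)$ is
$1$ if $\mm=\mm_h$ and $0$ otherwise. So $\lambda_h$ counts the composition
factors isomorphic to $\Lambda/\mm_h$. Every $\mm$ is some $\mm_h$, because
$W\otimes_\Z\Lambda/\mm\ne0$. This proves the first assertion, and the second
follows from (C2) and (C4).
\end{proof}

\subsection{The multiplicities in $R$ and $S$}

Write $\{y\}$ for the fractional part of $y\in\Q$, and set
$$\sigma(y)=\sum_{j=0}^{f-1}\{p^jy\}\enspace.$$

\begin{lemma}\label{mult}
One has $\lambda_h(R)=e\,\sigma(h/e)$ and
$\lambda_h(S)=2\sigma(h/e)-\sigma(2h/e)$.
\end{lemma}

\begin{proof}
The $f$ automorphisms of $\kappa$ give an isomorphism
$W\otimes_\Z\kappa=\kappa\otimes_{\F_p}\kappa\cong\kappa^f$. Thus
$W\otimes_\Z\kappa(\chi^i)\cong\bigoplus_{j=0}^{f-1}\kappa(\chi^{ip^{-j}})$, and
$\lambda_h(\kappa(\chi^i))$ is the number of $j\in[0,f)$ with
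$i\equiv p^jh\pmod e$. Given $j$, put $y=p^jh/e$. The only solution $i\in[0,e)$ of
this congruence is $i=e\{y\}$. The summand with this index is taken $e\{y\}$ times
in the definition of $R$. In that of $S$ it is taken once if $\{y\}>1/2$ and not
at all if $\{y\}<1/2$, that is, $2\{y\}-\{2y\}$ times. Now sum over $j$.
\end{proof}

\section{Explicit principal ideals}\label{sec:explicit}

\subsection{The cyclotomic unit and $T_\Z$}

\begin{proposition}\label{swan}
The quotient $\Lambda/u_t\Lambda$ is the trivial module $\F_p$, and $(T_\Z)=1$.
\end{proposition}

\begin{proof}
Since $(\delta-1)u_t=\delta^p-1$, we have $\delta^p=\delta^e=1$ in the quotient,
hence $\delta=1$. So $\Lambda/u_t\Lambda=\Lambda/(\delta-1,p)=\F_p$. Apply (C2)
and \eqref{TFp}.
\end{proof}

\subsection{The Gauss sum and the modules $R$ and $S$}

\subsubsection{}
Fix a primitive $p$th root of unity $\xi$ in an algebraic closure of $W[1/p]$, and
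extend $v$ to that field. Then $v(\xi-1)=1/(p-1)$. Set
$$g=\sum_{x\in\kappa^\times}\xi^{\Tr(x)}[x]\ \in\Z[\xi][\Delta]\ ,\qquad
g_h=\chi^h(g)=\sum_{x\in\kappa^\times}\psi(x)^h\xi^{\Tr(x)}\enspace,$$
and $\tilde u_s=u_s-\frac{q-1}{e}\Tr_\Delta\in\Lambda$. Note that $g_0=-1$.

\begin{lemma}\label{values}
If $h\not\equiv0$, then $g_hg_{-h}=\pm q$. For all $h$,
$$\chi^h(u_r)=g_h^e\quad\textrm{and}\quad
\chi^h(\tilde u_s)=g_h^2/g_{2h}\enspace.$$
\end{lemma}

\begin{proof}
Put $J(a,b)=\sum_{x\ne0,1}\psi(x)^a\psi(1-x)^b$. Expand $g_ag_b$ as a sum over
pairs $(x,y)$ and group the terms by the value of $x+y$. This gives the usual
identity
\begin{equation}\label{jacobi}
g_ag_b=J(a,b)\,g_{a+b}+\psi(-1)^b\sum_{x\in\kappa^\times}\psi(x)^{a+b}\enspace.
\end{equation}
Let $h\not\equiv0$. As $x/(1-x)$ runs over $\kappa\setminus\{0,-1\}$, we have
$J(h,-h)=-\psi(-1)^h$, and so $g_hg_{-h}=\psi(-1)^hq$. If $e$ is odd, then
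$2h\not\equiv0$, and \eqref{jacobi} gives
$g_h^2/g_{2h}=J(h,h)=\chi^h(\tilde u_s)$. For $h\equiv0$ we have
$\chi^0(\tilde u_s)=(q-2)-(q-1)=g_0^2/g_0$.

The coefficient of $\delta^i$ in $g^e$ is $\sum_{j\in\F_p}N_{i,j}\xi^j$.
Multiplying a tuple by $c\in\F_p^\times$ does not change $[x_1\cdots x_e]$, so
$N_{i,c}=N_{i,1}$. The coefficient is therefore $N_{i,0}-N_{i,1}$, and $u_r=g^e$.
\end{proof}

\begin{lemma}[Stickelberger]\label{stick}
For all $h$, one has $v(g_h)=\sigma(h/e)$.
\end{lemma}

\begin{proof}
Both sides vanish for $h\equiv0$. For $h\not\equiv0$ we have
$$v(g_h)+v(g_{-h})=f=\sigma(h/e)+\sigma(-h/e)\enspace,$$
so it suffices to prove $v(g_h)\ge\sigma(h/e)$ for all $h$.

Lift $\kappa^\times$ to the group $\mu$ of $(q-1)$th roots of unity in $W$. On
$\mu$, the character $\psi^h$ becomes $x\mapsto x^{-a}$ with $a=h(q-1)/e$. The
trace of $x\in\mu$ from $W$ to $\Z_p$ is $t(x)=x+x^p+\dots+x^{p^{f-1}}$, which
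lifts $\Tr(x\bmod p)$. For $t\in\Z_p$ we have $\binom tn\in\Z_p$ and
$\xi^t=\sum_{n\ge0}\binom tn(\xi-1)^n$, by continuity from the case of positive
integers. Hence
$$g_h=\sum_{n\ge0}c_n(\xi-1)^n\ ,\qquad
c_n=\sum_{x\in\mu}x^{-a}\binom{t(x)}{n}\ \in W\enspace.$$
Now $\binom{t(x)}{n}$ is a rational linear combination of monomials $x^b$, each
$b$ being a sum of at most $n$ powers of $p$. If $c_n\ne0$, then one such $b$ is
congruent to $a$ modulo $q-1$, by orthogonality of the characters of $\mu$. The
function $\sigma$ is subadditive and has period $1$, and for every $i\ge0$
$$\sigma\Big(\frac{p^i}{q-1}\Big)=\frac{1+p+\dots+p^{f-1}}{q-1}
=\frac1{p-1}\enspace.$$
So $c_n\ne0$ implies
$$\sigma(h/e)=\sigma\Big(\frac b{q-1}\Big)\le\frac n{p-1}
\le v\big(c_n(\xi-1)^n\big)\enspace.$$
Every term of the series thus has valuation at least $\sigma(h/e)$.
\end{proof}

\subsubsection{}
It remains to compare these valuations with the multiplicities of Section
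\ref{sec:factors}.

\begin{theorem}\label{factors}
The modules $R$ and $S$ have the same composition factors as
$\Lambda/u_r\Lambda$ and $\Lambda/\tilde u_s\Lambda$ respectively. In particular
$(R)=(S)=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{values}, $(\prod_hg_h)^2=\prod_hg_hg_{-h}=\pm q^{e-1}$. When $e$ is
odd, $h\mapsto2h$ permutes the indices. So \eqref{order} gives
\begin{equation}\label{orders}
\#(\Lambda/u_r\Lambda)=q^{e(e-1)/2}\ ,\qquad
\#(\Lambda/\tilde u_s\Lambda)=q^{(e-1)/2}\enspace,
\end{equation}
and both are powers of $p$. By Lemmas \ref{values}, \ref{stick} and \ref{mult},
\begin{align*}
v(\chi^h(u_r))&=e\,\sigma(h/e)=\lambda_h(R)\enspace,\\
v(\chi^h(\tilde u_s))&=2\sigma(h/e)-\sigma(2h/e)=\lambda_h(S)\enspace.
\end{align*}
Proposition \ref{criterion} now applies.
\end{proof}

\subsection{The representatives}

Only the last sentence of Theorem \ref{main} involves Fr\"ohlich's
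Hom-description \cite[Theorem 1]{Frohlich}. This is the group isomorphism
$$\Cl(\Z[\Delta])\cong
\frac{\Hom_{\Omega_\Q}\big(R_\Delta,J(\Q(\mu_e))\big)}
{\Hom_{\Omega_\Q}\big(R_\Delta,\Q(\mu_e)^\times\big)\,\Det(\UU)}\enspace.$$
Here $\Omega_\Q$ is the absolute Galois group, $R_\Delta$ is the group of virtual
characters, $J(\Q(\mu_e))$ is the id\`ele group, and
$\UU=\mathbb R[\Delta]^\times\times\prod_\ell\Z_\ell[\Delta]^\times$. The morphism
$\Det(x)$ sends $\chi^h$ to $\chi^h(x)$.

\begin{proof}[Proof of Theorem \ref{main}]
The three classes are trivial by Proposition \ref{swan} and Theorem
\ref{factors}. The elements $u_s$ and $\tilde u_s$ have the same value at every
nontrivial character, and the values $q-2$ and $-1$ at the trivial one. So, by
Proposition \ref{swan}, \eqref{order} and \eqref{orders}, the quotients of
$\Lambda$ by $u_t$, $u_r$ and $u_s$ have orders
$$p\ ,\qquad q^{e(e-1)/2}\ ,\qquad(q-2)\,q^{(e-1)/2}\enspace.$$
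These are prime to $e$, because $q\equiv1\pmod e$. For a prime $\ell\mid e$, the
three quotients therefore vanish after tensoring with $\Z_\ell$, which means that
$u_t,u_r,u_s\in\Z_\ell[\Delta]^\times$. As $p\in\Z_\ell^\times$ too, the three
morphisms in the statement lie in $\Det(\UU)$. They represent the trivial class,
hence $(T_\Z)$, $(R)$ and $(S)$.
\end{proof}

\begin{remark}
Theorem \ref{factors} also explains the shape of these morphisms. The ideal
$u_r\Lambda$ has local generator $u_r$ at $p$ and $1$ elsewhere. Dividing by the
global element $u_r$, and discarding the unit components away from $e$, leaves
$\Det(u_r^{-1})$ above $e$. For $T_\Z$ the role of $u_r$ is played by $p/u_t$. For
$S$ it is played by $\tilde u_s$, in which the multiple of $\Tr_\Delta$ removes
the factor $q-2$ coming from the trivial character.
\end{remark}

\begin{remark}
For an example, take $e=3$, $p=7$ and $\chi(\delta)\equiv2\pmod\pp$. For
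$x=2,\dots,6$, the values of $x(1-x)$ in $\F_7$ are $5,1,2,1,5$. Hence
$u_s=2+3\delta$ and $\tilde u_s=\delta(1-2\delta)$. The quotient
$\Lambda/\tilde u_s\Lambda$ is $\F_7$ with $\delta$ acting as $4$, which is
$\kappa(\chi^2)=S$.
\end{remark}

\end{document}
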